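\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemmaplaceholder}{}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{\bf Localized waves without any extended oscillation:\\
a proof for binary mixture convection at small Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spatially confined, drifting, and time periodic convection is shown to exist in
the two-dimensional field equations of a binary mixture at heating rates where
the quiescent fluid is linearly stable and where no extended wave exists. The
exclusion covers traveling, standing, and modulated waves of any amplitude and of
any lateral period below an arbitrarily prescribed bound. Both statements are
proved for the untruncated equations with stress-free, impermeable plates, small
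Prandtl and Lewis numbers, and weak negative Soret coupling. The localized waves
are sustained by shear flows that Reynolds stresses generate under their fronts.
Their profile and threshold are obtained explicitly. Their stability is not
established.
\end{abstract}

\maketitle

A driven dissipative system can confine a pattern to a finite region while its
surroundings stay at rest \cite{CH93}. Binary mixtures heated from below show this
in the form of localized traveling waves (LTWs), known from experiments \cite{exp},
from numerical solutions of the field equations \cite{num}, and from model
equations \cite{models}. It is natural to regard such a state as a piece of an
extended traveling wave (TW) held between two fronts. Jung and L\"ucke \cite{JL02}
found that this picture can fail. For ethanol-water parameters with strong Soret
effect they computed stable LTWs below the saddle-node of the TWs, and they later
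followed this gap to still stronger coupling \cite{JL05}. Drifting convectons and
traveling pulses have since been found by numerical continuation
\cite{convectons}. In this work on the field equations both the presence of the
localized wave and the absence of the extended one are numerical findings. The
absence refers to the computed TW branches, and it does not concern other
oscillatory states or unstable steady rolls.

Here we prove that the field equations have LTWs at parameters where they have no
extended wave. The second half of this statement is global: it does not rely on
following branches, and it excludes standing, modulated, and quasiperiodic waves
along with TWs. The mechanism differs from the concentration redistribution of
Ref.~\cite{JL02}. It shows that neither a strong Soret effect, nor strongly
nonlinear mixing, nor a nearby TW branch is needed for the phenomenon. The price is
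a different parameter regime, stress-free plates, and no information on stability.

We consider a vertical cross section $0\le z\le1$ with velocity
${\bf u}=(u,w)=(-\Phi_z,\Phi_x)$. The deviations of temperature and concentration
from their means are $\delta T=\frac12-z+\theta$ and
$\delta C=\psi(\frac12-z+s)$. With $J(f,g)=f_xg_z-f_zg_x$, the
Oberbeck-Boussinesq equations used in \cite{JL02,JL05} read
\begin{subequations}\label{field}
\begin{eqnarray}
\sigma^{-1}\left[\nabla^2\Phi_t+J(\Phi,\nabla^2\Phi)\right]&=&\nabla^4\Phi+R(\theta+\psi s)_x ,\label{vort}\\
\theta_t+J(\Phi,\theta)&=&\Phi_x+\nabla^2\theta ,\\
s_t+J(\Phi,s)&=&\Phi_x+L\nabla^2(s-\theta) .
\end{eqnarray}
\end{subequations}
The plates are stress-free, perfectly heat conducting, and impermeable:
$\Phi=\Phi_{zz}=\theta=(s-\theta)_z=0$ at $z=0,1$. This also selects the frame
without net lateral flux. The pure fluid has critical wave number $k=\pi/\sqrt2$
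and threshold $R_0=q^6/k^2$, where $q^2=k^2+\pi^2=3k^2$. We put $r=R/R_0$. The
separation ratio $\psi$, Lewis number $L$, and Prandtl number $\sigma$ are taken in
the range
\begin{equation}
\psi=-SL^3,\qquad S\ge\tfrac1{12}\ \mbox{fixed},\qquad
\delta=\max\left(\sigma^2/L,\ L/\sigma^{3/2}\right)\ll1 .
\end{equation}
Note that $\sigma\le\delta^4$.

Two constants describe the response of the concentration to rolls. Let $G$ invert
$-\nabla^2$ with Neumann conditions on laterally periodic functions of zero mean.
For $\Phi=(Be^{ikx}+{\rm c.c.})\sin\pi z$ with constant $B$, set $J_B=J(\Phi,Gw)$ and
\begin{equation}
F_0=q^2\frac{\langle w\,Gw\rangle}{\langle w^2\rangle},\qquad
F_1|B|^2=q^2\frac{\langle J_B\,GJ_B\rangle}{\langle w^2\rangle},
\label{F01}
\end{equation}
where the brackets are spatial averages. The vertical profile of $Gw$ is
$\nu=q^{-2}[\sin\pi z+\pi\cosh k(z-\frac12)/(k\sinh\frac k2)]$, so that
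\begin{equation}
F_0=2q^2\int_0^1\nu\sin\pi z\,dz=1+\frac{8}{3k}\coth\frac k2\simeq2.49 .
\end{equation}
The lateral mean of $J_B$ is $2k^2|B|^2(\nu\sin\pi z)_z$. Keeping only its
contribution and using the Cauchy-Schwarz inequality gives
$F_1\ge4k^2q^2\int\nu^2\sin^2\pi z\,dz\ge F_0^2/3>2$. Hence $c=SF_1-\frac16$ is
positive, and we can define the scales
\begin{equation}
\epsilon=\frac{144}{5}\,kc\,\sigma^2,\qquad
\alpha=\frac{\epsilon}{q}\sqrt{\frac8c}\,.
\label{scales}
\end{equation}
Finally, for $0<\mu<\frac34$ let
\begin{equation}
U_\mu(X)=\sqrt{y}\,\exp\Big(-i\int_0^Xy\,dX'\Big),\qquad
y(X)=\frac{2\mu}{1+\sqrt{1-4\mu/3}\,\cosh(2\sqrt\mu X)} .
\label{pulse}
\end{equation}
We show below that
\begin{equation}
E(\xi)=2\xi^2+\xi\sinh\xi-6(\cosh\xi-1)
\label{E}
\end{equation}
has a single positive root, $\xi=2\ell_d\simeq5.43$. It determines
\begin{equation}
\mu_d=\tfrac34\tanh^2\ell_d\simeq0.737,\qquad
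\beta_d=\tfrac32\left(1-\ell_d^{-1}\tanh\ell_d\right)\simeq0.952 .
\end{equation}

\begin{theorem}
There is $V_0>0$ with the following property. Let $0<V<V_0$, and let $\delta$ be
sufficiently small, depending on $S$ and $V$. Then there are $\mu=\mu_d+O(V)$ and
$\beta=\beta_d+O(V)$ such that at
\begin{equation}
r=1+SF_0L^2-4\mu\epsilon^2/q^2
\label{r}
\end{equation}
Eqs.~(\ref{field}) have a smooth solution that depends only on $z$,
$X=\epsilon(x-v_dt)$, and $\varphi=kx-\omega t$, where
\begin{equation}
v_d=4\sigma\epsilon V,\qquad \omega=\beta\epsilon v_d .
\end{equation}
It is $2\pi$-periodic in $\varphi$ and tends to the conductive state as
$|X|\to\infty$. Its stream function is
\begin{equation}
\Phi=\alpha\left[U_{\mu_d}(X)e^{i\varphi}+{\rm c.c.}\right]\sin\pi z+O(V\sigma^2).
\end{equation}
At this $r$ all normal modes of the conductive state with nonzero wave number decay.
\end{theorem}

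\begin{theorem}
Prescribe any $\Gamma_0$, and let $\delta$ be sufficiently small, depending on $S$
and $\Gamma_0$. Let $0<r\le1+\sigma^3$. Then every smooth solution of
Eqs.~(\ref{field}) that has a lateral period $\Gamma\le\Gamma_0$ and repeats itself
in time up to a lateral shift is time independent. More generally, every smooth
solution with such a period that is bounded for all $t\in\mathbb R$ is either
steady or has a fundamental mode of fixed phase and strictly monotone real
amplitude.
\end{theorem}

Since $L^2\le\delta^2\sigma^3$, the Rayleigh number (\ref{r}) lies in the range of
Theorem 2. The solution of Theorem 1 is an LTW in the sense of \cite{JL02}: it
drifts with constant velocity, and in the comoving frame it oscillates with one
global frequency, $|\omega-kv_d|\neq0$. In contrast to the ethanol-water states,
its envelope moves faster than its rolls. These grow under the leading front and
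decay under the trailing one.

The origin of this motion is visible in the envelope equation that will emerge
from the proof. With $T=4\sigma\epsilon^2t$ it is
\begin{equation}
A_T=N(A)\equiv A_{XX}-\mu A+2|A|^2A+2iA(|A|^2)_X .
\label{GL}
\end{equation}
Weak mixing of the Soret gradient makes the cubic term destabilizing. The last
term describes advection by a Reynolds-stress-driven shear flow \cite{meanflow}.
This flow is absent in uniform wave trains, and all plane waves of (\ref{GL}) are
steady. Under the two fronts of a pulse, however, it carries the rolls outwards
and stretches them, which limits their growth. When the pulse is displaced, its
leading front holds less stretched rolls than its trailing front, and this favors
further displacement. At $\mu_d$ the effect just compensates the resistance of the
fronts to motion. Stationary solutions such as (\ref{pulse}) are well known
\cite{degenerate}, as are drift instabilities in other model equations
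\cite{drift}. What we need is the drift threshold of (\ref{GL}), in a form that
survives perturbation.

Let $\cW^j$ be the algebra of functions whose Fourier transform obeys
$(1+|P|)^j\hat A(P)\in L^1\cap L^2$. Traveling pulses $e^{-i\beta VT}A(X-VT)$ solve
\begin{equation}
N(A)+V(A'+i\beta A)=\cE
\label{profile}
\end{equation}
with $\cE=0$.

\medskip\noindent{\bf Lemma.} {\it There is $V_0>0$ such that the following holds
for $0<V<V_0$. Let $\cE(A;\mu,\beta)$ map the unit ball around $U_{\mu_d}$ in
$\cW^2$ into $\cW^0$ and be continuous in $(\mu,\beta)$ near $(\mu_d,\beta_d)$. If
its norm and its Lipschitz constant in $A$ are small enough, depending on $V$, then
(\ref{profile}) has a solution
$(A,\mu,\beta)=(U_{\mu_d},\mu_d,\beta_d)+O(V)$.}\medskip

To prove this, write $a=\sqrt y$. It obeys $a'^2=\mu a^2-a^4+a^6/3$, from which
$N(U_\mu)=0$ follows. The linearization $N'(U_\mu):\cW^2\to\cW^0$ is
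$\partial_X^2-\mu$ plus a first-order operator with Schwartz coefficients. The
latter is compact, so $N'(U_\mu)$ is Fredholm of index zero over the reals. Its
kernel contains $iU_\mu$ and $U_\mu'$. It contains nothing else, because the
linearized differential equation has only a two-dimensional real space of
solutions that decay as $X\to\infty$.

Put $(f,g)={\rm Re}\int\bar fg\,dX$ and $j={\rm Im}\,\bar AA'$. For every
$A\in\cW^2$,
\[
{\rm Im}\,\bar AN(A)=(j+|A|^4)',\qquad (A',N(A))=2\int(|A|^2)'j\,dX .
\]
Therefore $(iA,N(A))=0$ and $(A'+2i|A|^2A,N(A))=0$. Differentiating these
identities at $U_\mu$ shows that the range of $N'(U_\mu)$ is annihilated by the two
independent functions
\[
Z_1=iU_\mu,\qquad Z_2=U_\mu'+2iyU_\mu .
\]

Now take $A-U_\mu$ orthogonal to the kernel, and add $\lambda_1Z_1+\lambda_2Z_2$
to the right side of (\ref{profile}). The contraction principle yields
$A=U_\mu+O(V+\|\cE\|)$ and $\lambda_{1,2}$, all continuous in $(\mu,\beta)$. Let
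$I_0=\int a'^2dX$ and $I_n=\int y^ndX$ for $n\ge1$. For $U_\mu$ one has $j=-y^2$.
Pairing the equation with $Z_1$ and $Z_2$ then shows that $\lambda_1=\lambda_2=0$
if and only if
\begin{equation}
\big(I_1\beta-I_2,\ I_2\beta+I_0-I_3\big)+O\big(V+\|\cE\|/V\big)=0 .
\label{bif}
\end{equation}
The integrals are elementary. Set $\mu=\frac34\tanh^2\ell$ and substitute
$y=\frac32(1-\cosh\rho/\cosh\ell)$ with $|\rho|<\ell$. Then
$y\,dX=\frac{\sqrt3}2d\rho$ and $a'^2/y=\frac34\sinh^2\rho/\cosh^2\ell$, which gives
$I_2/I_1=\frac32(1-\ell^{-1}\tanh\ell)$ and
\[
I_0=\frac{3\sqrt3}{8}\,\frac{\sinh\ell\cosh\ell-\ell}{\cosh^2\ell},\qquad
I_3-\frac{I_2^2}{I_1}=\frac{9\sqrt3}{8}\,
\frac{\ell+\sinh\ell\cosh\ell-2\ell^{-1}\sinh^2\ell}{\cosh^2\ell}.
\]
The leading term of (\ref{bif}) thus vanishes when $\beta=I_2/I_1$ and
\begin{equation}
I_0-I_3+\frac{I_2^2}{I_1}=-\frac{3\sqrt3\,E(2\ell)}{16\,\ell\cosh^2\ell}=0 .
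\end{equation}
The series
\[
\frac{E(\xi)}{\xi^4}=-\frac1{12}+\sum_{n\ge4}\frac{2n-6}{(2n)!}\,\xi^{2n-4}
\]
shows that $E$ has exactly one positive root and that this root is simple. So the
leading term of (\ref{bif}) has a nondegenerate zero at $(\mu_d,\beta_d)$. If
$\|\cE\|\le V^2$, it dominates the remainder on a circle of radius $O(V)$ around
this point. By the Brouwer degree (\ref{bif}) has a solution inside the circle.
This proves the Lemma.

We now prove Theorem 1 by reducing the full field equations to (\ref{profile})
\cite{methods}. The symbols $\lesssim$ and $O$ refer to constants that may depend
on $S$ and $V$ but not on $\sigma$ and $L$, and $o$ refers to $\delta\to0$. Both
$\epsilon$ and $\alpha$ are of order $\sigma^2$.

({\it i}) We seek all fields in the form
$F=\sum_n\int\hat F_n(P,z)e^{iPX+in\varphi}dP$. On a component, $\partial_x$ and
$\partial_t$ act as $iK$ and $-i\Omega$, with
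\begin{equation}
K=nk+\epsilon P,\qquad \Omega=n\omega+\epsilon v_dP=v_dK+n(\omega-kv_d).
\label{KOm}
\end{equation}
We use the norms
\[
\|F\|_j=\sum_n\Big\|\sum_{i\le j}(1+|K|)^{j-i}
\|\partial_z^i\hat F_n\|_{L^2(0,1)}\Big\|_{L^1\cap L^2(dP)} .
\]
Young's inequality and $H^1(0,1)\subset L^\infty$ give
$\|FH\|_0\lesssim\|F\|_1\|H\|_0$, and hence
$\|J(F,H)\|_0\lesssim\|F\|_2\|\nabla H\|_0$.

Let $\cG_T=(\partial_t-\nabla^2)^{-1}$ with Dirichlet conditions and
$\cG_C=(\partial_t-L\nabla^2)^{-1}$ with Neumann conditions. Sine and cosine
expansions in $z$ give
\[
\|\cG_TF\|_2\lesssim\|F\|_0,\qquad
\|\nabla\cG_C\nabla\!\cdot{\bf F}\|_0\lesssim L^{-1}\|{\bf F}\|_0,\qquad
\|\nabla\cG_C\theta_t\|_0\lesssim\|\nabla\theta\|_0 ,
\]
where the vertical component of ${\bf F}$ vanishes at the plates. The heat and
concentration balances become
\begin{equation}
\theta=\cG_T[\Phi_x-J(\Phi,\theta)],\qquad
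s=\theta+\cG_C[\Phi_x-J(\Phi,s)-\theta_t].
\label{scalars}
\end{equation}
Because $J(\Phi,s)=(\Phi s_z)_x-(\Phi s_x)_z$, the second equation closes for
$\nabla s$. For $\|\Phi\|_4\lesssim\sigma^2$ both are solved by convergent series,
$\theta=\sum_{j\ge1}\theta_j$ and $s=\sum_{j\ge1}s_j+s_*$, with
\begin{eqnarray*}
&&\theta_1=\cG_T\Phi_x,\quad\theta_{j+1}=-\cG_TJ(\Phi,\theta_j),\quad
\|\theta_j\|_2\le[O(\sigma^2)]^j,\\
&&s_1=\cG_C\Phi_x,\quad s_{j+1}=-\cG_CJ(\Phi,s_j),\quad
\|\nabla s_j\|_0\le[O(\sigma^2/L)]^j .
\end{eqnarray*}
The part $s_*$ generated by $\theta-\cG_C\theta_t$ obeys
$\|\nabla s_*\|_0\lesssim\sigma^2$. So $s_1,s_2,s_3$ contribute terms of order
$L^2\sigma^2$, $L\sigma^4$, $\sigma^6$ to $\psi s_x$, and everything else
contributes $o(\sigma^6)$.

({\it ii}) What remains is Eq.~(\ref{vort}), in the form
\begin{equation}
M\Phi=\sigma^{-1}J\big(\Phi,(\nabla^2+q^2)\Phi\big)-R(\theta-\theta_1+\psi s)_x .
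\label{Phi}
\end{equation}
On $\sin m\pi z$ the operator $M$ multiplies by
\[
M_m=Q_m^2-\frac{i\Omega Q_m}{\sigma}-\frac{RK^2}{Q_m-i\Omega},\qquad
Q_m=K^2+m^2\pi^2 .
\]
Write $\Phi=f\sin\pi z+g$ with $g$ orthogonal to $\sin\pi z$, and let
$\chi=f_{xx}+k^2f$. We call the components with $n=\pm1$ and
$|\epsilon P|\le\sigma$ the band, and we split $f=f_c+f_r$ into its parts inside
and outside it. Thus $f_c=Be^{i\varphi}+{\rm c.c.}$ with $B=\alpha\Pi A$, where
$\Pi$ cuts off at $|\epsilon P|=\sigma$. We let $A$ range over a bounded set of
$\cW^2$, and $f_r$ over the ball
\begin{equation}
[f_r]\equiv\sigma^{-7/2}\|f_r\|_4+\sigma^{-9/2}\|\chi_r\|_2\le1 .
\end{equation}
Then $\|f\|_4\lesssim\sigma^2$ and $\|\chi\|_2\lesssim\sigma^4$. All estimates below
are sums of multilinear bounds. They therefore hold with the same order for the
Lipschitz constants with respect to $A$ and to $[f_r]$. In products of $f_c$, a
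symbol that is regular at $(K,\Omega)=(nk,0)$ may be replaced by its value there,
with a relative error $O(\sigma^2)$. This is because $A\in\cW^2$ and because
$K-nk$, $\Omega/L$, and $\Omega/\sigma$ are all $O(\epsilon(1+|P|))$.

For $m\ge2$ one has ${\rm Re}\,M_m\gtrsim Q_m^2$. The right side of (\ref{Phi}) has
Lipschitz constant $O(\sigma)$ with respect to $g$, so the components $m\ge2$
determine $g$ by contraction. To find its size, note that
\begin{equation}
J(f\sin\pi z,\chi\sin\pi z)=\tfrac\pi2(f_x\chi-f\chi_x)\sin2\pi z .
\label{Jid}
\end{equation}
For $f=f_c$ the second harmonics cancel at leading order, and
$f_x\chi-f\chi_x=4k^2(|B|^2)_x+O(\sigma^8)$. The same identity, applied to
$\theta_1\simeq q^{-2}f_x\sin\pi z$, gives
\begin{equation}
\theta_2=-\frac{|B|^2}{6\pi}\sin2\pi z+O(\sigma^6),
\label{theta2}
\end{equation}
so that $\partial_x\theta_2=O(\sigma^6)$. The terms containing $f_r$ add
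$O(\sigma^{11/2})$ to the right side of (\ref{Phi}), and $\psi s_x$ adds
$O(L^2\sigma^2)=o(\sigma^5)$. Since $M_2=16\pi^4$ at $K=\Omega=0$, we obtain in the
norm $\|\cdot\|_4$
\begin{equation}
g=h\sin2\pi z+o(\sigma^5),\qquad h=\frac{(|B|^2)_x}{16\pi\sigma}=O(\sigma^5).
\label{shear}
\end{equation}
This is the shear flow under the fronts.

({\it iii}) Next we project (\ref{Phi}) onto $\sin\pi z$. The terms
(\ref{Jid}), $\theta_2$, and $s_2$ formed from $f\sin\pi z$ alone are odd about the
midplane and drop out exactly. In particular this $s_2$ has no vertical mean, so
$\cG_C$ is regular on it at $K=0$. The term $s_1$ formed from $f\sin\pi z$ is
linear and changes $M_1$ into
\begin{equation}
\tilde M=M_1+RSL^2K^2H,\qquad
H=2\int_0^1\sin\pi z\,\big(K^2-i\Omega/L-\partial_z^2\big)^{-1}\sin\pi z\,dz .
\end{equation}
The inverse is taken with Neumann conditions. One has $K^2|H|\le1$, and
$H=F_0/q^2$ at $(K,\Omega)=(k,0)$. Three contributions of order $\sigma^6$ remain.

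The inertial term $\sigma^{-1}J(f_c\sin\pi z,(q^2-4\pi^2)h\sin2\pi z)$ projects to
$\frac52\pi^3\sigma^{-1}h\,\partial_xf_c$. By (\ref{theta2}), the projection of
$\theta_3$ is $-|B|^2\partial_xf_c/(6q^2)$, which contributes $-q^4|B|^2f_c/6$. For
constant $B$ one has $s_3=L^{-3}GJ(\Phi,GJ_B)$, and an integration by parts gives
$\langle ws_3\rangle=-L^{-3}\langle J_BGJ_B\rangle$. By mirror symmetry the first
harmonic of $s_3$ is in phase with $w$. According to (\ref{F01}) it therefore
contributes $q^4SF_1|B|^2f_c$.

All other terms are $o(\sigma^6)$. These are the remaining inertial terms, the
buoyancy terms containing $g$ (at most $O(\sigma^7+L^2\sigma^5)$), the cubic terms
containing $f_r$ ($O(\sigma^{15/2})$), and the higher terms of the series in
({\it i}). Thus, in the norm $\|\cdot\|_0$,
\begin{equation}
\tilde Mf=q^2\Big\{\Big[q^2c|B|^2B+\frac{5ik}{48\sigma^2}B(|B|^2)_x\Big]e^{i\varphi}
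+{\rm c.c.}\Big\}+f_3+o(\sigma^6),
\label{f}
\end{equation}
where $f_3=O(\sigma^6)$ depends only on $A$ and has $n=\pm3$.

({\it iv}) Outside the band $\tilde M$ can be inverted. With $d=K^2-k^2$ one has
\begin{equation}
Q_1^3-R_0K^2=d^2(K^2+8k^2),
\label{marginal}
\end{equation}
and hence ${\rm Re}\,\tilde M\ge d^2-O(L^2)$. If $||K|-k|>\sigma$, this is at least
$d^2/2\gtrsim\sigma^2$. If $|K\mp k|\le\sigma$ but $n\ne\pm1$, then (\ref{KOm})
gives $|\Omega|\ge kv_d/2$. In that case
$|{\rm Im}\,\tilde M|\ge|\Omega|Q_1/\sigma-O(L^2)\gtrsim\sigma^2$. It is here that
$V\neq0$ is used. In both cases $|\tilde M|\gtrsim\sigma^2+d^2$, which implies
\[
\|f_r\|_4\lesssim\sigma^{-2}\|\tilde Mf_r\|_0,\qquad
\|\chi_r\|_2\lesssim\sigma^{-1}\|\tilde Mf_r\|_0 .
\]
The right side of (\ref{f}) is $O(\sigma^6)$. So the part of (\ref{f}) outside the
band is a contraction for $f_r$, with $[f_r]\lesssim\sigma^{1/2}$.

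({\it v}) Inside the band, for $n=1$, Eqs.~(\ref{r}) and (\ref{marginal}) give
\begin{equation}
\tilde M=4q^2\epsilon^2\left[P^2+\mu-iV(\beta+P)+o(1)(1+P^2)\right].
\label{band}
\end{equation}
The errors from the Soret term and from $r-1$ are
$O(L^4+L^2\epsilon|P|+L|\Omega|)$ and are included in this remainder. We divide
(\ref{f}) by $4q^2\epsilon^2\alpha$. The scales (\ref{scales}) turn its right side
into $2|A|^2A+2iA(|A|^2)_X+o(1)$. For $|\epsilon P|>\sigma$ we impose
$[P^2+\mu-iV(\beta+P)]\hat A=0$, which ensures $\Pi A=A$. The cubic terms lie in
$\cW^1$, so all cutoffs change them by only $O(\sigma)$ in $\cW^0$.

The result is Eq.~(\ref{profile}) with an $\cE$ whose norm and Lipschitz constant
are $o(1)$. Every symbol used is continuous in $(\mu,\beta)$ and obeys uniform
bounds. By dominated convergence and the uniform contraction principle, $\cE$ is
continuous in $(\mu,\beta)$. The Lemma now supplies $A$, $\mu$, and $\beta$, and with
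them a solution of Eqs.~(\ref{field}).

({\it vi}) So far only $\nabla s$ has been estimated. By (\ref{scalars}), the
vertical mean of $s$ is obtained from fields of finite norm through the symbols
$K/(LK^2-i\Omega)$ and $\Omega/(LK^2-i\Omega)$. At fixed parameters both are
bounded, because $\Omega=v_dK$ for $n=0$, and $|\Omega|\ge kv_d/4$ for $n\ne0$ and
$|K|\le k/4$. Hence $\|s\|_1<\infty$. By the Riemann-Lebesgue lemma all fields
tend to zero as $|X|\to\infty$. They are smooth by parabolic regularity.

Finally, consider a normal mode $e^{iKx+pt}$ of the conductive state with
${\rm Re}\,p\ge0$. The linear estimates above remain valid with $-i\Omega=p$.
Eliminating $\theta$, $s$, and $g$ leaves the condition $\tilde M=O(L^3)$, which
requires $d^2\lesssim L^2$. For such $K$ one has
$\tilde M=\tilde M|_{p=0}+pQ_1/\sigma+O(|p|)$, and $\tilde M|_{p=0}\gtrsim\sigma^4$
by (\ref{band}). Thus $|\tilde M|\gtrsim\sigma^4\gg L^3$, and no such mode exists.
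This completes the proof of Theorem 1.

The absence of extended waves follows from the fact that a single Fourier
amplitude determines the whole history of a bounded solution. To prove Theorem 2
we may assume $\Gamma_0\ge10$ and, after passing to a multiple of the period,
$\Gamma_0/2\le\Gamma\le\Gamma_0$. We normalize $s$ to zero mean and set
$\zeta=\nabla^2\Phi$ and $C=\frac12-z+s$. From now on $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ are the $L^2$ norm and product on one period, and
constants depend on $S$ and $\Gamma_0$. A solution is called bounded if
$\|\zeta\|+\|\theta\|+\|s\|$ is bounded for $t\in\mathbb R$.

({\it i}) Every bounded solution has a weak flow. The maximum principle gives
$|\delta T|\le\frac12$. With $U=\sup_t\|{\bf u}\|$, the heat balance then gives
$\int_t^{t+1}\|\nabla\delta T\|^2dt'\lesssim1+U$. From
$\frac d{dt}\|C\|^2+L\|\nabla C\|^2\le L\|\nabla\delta T\|^2$ we get
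$\|C\|^2\lesssim1+U$. The kinetic energy balance gives
$U\lesssim1+|\psi|\sqrt{1+U}$, so $U\lesssim1$. Therefore
\begin{equation}
\|C\|^2+L\int_t^{t+1/L}\|C\|_{H^1}^2dt'\lesssim1 .
\label{C}
\end{equation}

To sharpen the bound on the flow, put $\Theta=\theta+\tau\sin2\pi z$ with
$\tau=\sigma^3$, and $Y=\|{\bf u}\|^2/\sigma+R\|\Theta\|^2$. Then
\[
\tfrac12\dot Y=-\|\nabla{\bf u}\|^2-R\|\nabla\Theta\|^2
+2R\langle(1+\pi\tau\cos2\pi z)w,\Theta\rangle
+4\pi^2\tau R\langle\sin2\pi z,\Theta\rangle+R\psi\langle w,s\rangle .
\]
For a lateral wave number $K\neq0$, consider the largest ratio of the third term
to $\|\nabla{\bf u}\|^2+R\|\nabla\Theta\|^2$. At $\tau=0$ it is the simple
eigenvalue $(RK^2/Q_1^3)^{1/2}\le\sqrt r$, attained for profiles $\sin\pi z$. With
the weight $\sin^2\pi z$, the function $\cos2\pi z$ averages to $-\frac12$. By
first-order perturbation theory the ratio is thus at most
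$\sqrt r\,(1-\pi\tau/2+O(\tau^2))\le1-\sigma^3$ for $K$ near $k$. For other $K$ it
stays a fixed distance below one.

The fourth term involves only the lateral mean of $\Theta$, which does not enter
the third. It is absorbed by half the dissipation of that mean, at a cost
$O(\tau^2)$. The last term is $O(L^3\|{\bf u}\|)$ and is absorbed at a cost
$O(L^6/\sigma^3)=O(\sigma^6)$. Hence $\dot Y\le-\pi^2\sigma^4Y+O(\sigma^6)$, so that
$Y\lesssim\sigma^2$ and $\|{\bf u}\|\lesssim\sigma^{3/2}$ at all times. The balances
of $\|\theta\|^2$ and of $\|\zeta\|^2$, to which advection does not contribute,
then give
\begin{equation}
\|\theta\|+\|\zeta\|\lesssim\sigma^{3/2}.
\label{small}
\end{equation}

({\it ii}) Let a tilde denote the difference of two bounded solutions, and a
prime the second of them. For $0\le\gamma\le\gamma_0=L/\Gamma_0^2$ define
\[
|F|_\gamma=\sup_{t\le t_0}e^{\gamma(t-t_0)}\|F(t)\|,\qquad D=|\tilde\zeta|_\gamma .
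\]
The difference equations and $H^1\subset L^4$ give
\begin{eqnarray*}
\tfrac d{dt}\|\tilde\theta\|^2+\|\nabla\tilde\theta\|^2&\lesssim&\|\tilde\zeta\|^2,\\
\tfrac d{dt}\big(\|\tilde s\|^2+3L\|\tilde\theta\|^2\big)
+L\|\nabla\tilde s\|^2+L\|\nabla\tilde\theta\|^2
&\lesssim&L^{-1}\big(1+\|C'\|_{H^1}^2\big)\|\tilde\zeta\|^2 .
\end{eqnarray*}
With (\ref{C}) it follows that $|\tilde\theta|_\gamma\lesssim D$ and
$|\psi\tilde s|_\gamma\lesssim L^2D$.

We define negative Sobolev norms by sine series. H\"older's inequality and
$H^{1/2}\subset L^4$ give
$\|J(\Phi,F)\|_{H^{-3/2}}\lesssim\|\zeta\|\,\|F\|$. The heat semigroup maps
$H^{-3/2}$ into $L^2$ with the integrable singularity $t^{-3/4}$. Let $\tilde J_T$
and $\tilde J$ be the differences of $J(\Phi,\theta)$ and of $J(\Phi,\zeta)$. By
(\ref{small}), both are $O(\sigma^{3/2}D)$ in the weighted $H^{-3/2}$ norm, and
Eq.~(\ref{vort}) gives $|\tilde\Phi_t|_\gamma\lesssim\sigma D$. The temperature lag
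$\vartheta=\tilde\theta-(-\nabla^2)^{-1}\tilde\Phi_x$ obeys
$\vartheta_t-\nabla^2\vartheta=-(-\nabla^2)^{-1}\tilde\Phi_{xt}-\tilde J_T$, and hence
$|\vartheta|_\gamma\lesssim\sigma D$. The vorticity equation becomes
\begin{equation}
\tilde\zeta_t+\sigma b\,\tilde\zeta=\sigma R(\vartheta+\psi\tilde s)_x-\tilde J ,
\label{diff}
\end{equation}
where $b$ has the eigenvalues $b_m(K)=Q_m-RK^2/Q_m^2$.

({\it iii}) Let $K_*$ be a multiple of $2\pi/\Gamma$ closest to $k$. The
fundamental mode is the pair $m=1$, $K=\pm K_*$. We denote this part of $\zeta$ by
$\zeta_l$, the rest by $\zeta_h$, and $b_1(K_*)$ by $b_*$. By (\ref{marginal}),
$b_m(K)\gtrsim Q_m$ on the rest. Equation (\ref{diff}) therefore gives
$|\tilde\zeta_h|_\gamma\lesssim\sigma^{1/2}D$, so that
$D\lesssim|\tilde\zeta_l|_\gamma$. Comparing a solution with the conductive state at
$\gamma=0$ shows also that $\|\zeta_h\|\lesssim\sigma^2$.

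The fundamental mode is an eigenfunction of $\nabla^2$, so $J(\Phi_l,\zeta_l)=0$.
Every term of $J(\Phi,\zeta)$ thus contains a factor from the rest, and the
projection of $\tilde J$ onto the fundamental mode is
$O(\sigma^{3/2}\sigma^{1/2}D+\sigma^2D)$. We arrive at
\begin{equation}
\partial_t\tilde\zeta_l+\sigma b_*\tilde\zeta_l=F,\qquad
|F|_\gamma\lesssim\sigma^2|\tilde\zeta_l|_\gamma .
\end{equation}
If $\sigma b_*>\gamma_0/2$, we take $\gamma=0$ and integrate from $t=-\infty$. If
$\sigma b_*\le\gamma_0/2$ and $\tilde\zeta_l(t_0)=0$, we take $\gamma=\gamma_0$ and
integrate backwards from $t_0$. Either way
\[
|\tilde\zeta_l|_\gamma\lesssim(\sigma^2/L)\,|\tilde\zeta_l|_\gamma
\le\delta\,|\tilde\zeta_l|_\gamma ,
\]
so the difference vanishes for $t\le t_0$. It vanishes later by forward
uniqueness. Thus two bounded solutions whose fundamental modes agree at one
instant are identical.

({\it iv}) At any instant the fundamental mode is invariant under some reflection
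$x\to2x_0-x$, $\Phi\to-\Phi$. By ({\it iii}) the solution equals its mirror image
for all times. Hence $\Phi_l=a(t)\sin K_*(x-x_0)\sin\pi z$ with real $a(t)$. If $a$
is not strictly monotone, it takes equal values at arbitrarily close pairs of
times. By ({\it iii}) the solution then has arbitrarily small time periods, so it
is steady. A solution that repeats itself up to a lateral shift is bounded and has
periodic $|a(t)|$, which rules out strict monotonicity. This proves Theorem 2.

These results have definite limits. They do not cover the no-slip ethanol-water
states of \cite{JL02,JL05}, and they give no numerical value for the admissible
$\delta$. Theorem 2 does not exclude steady rolls, nor periods comparable to the
LTW width, which is of order $\sigma^{-2}$. Theorem 1 provides an LTW for each $V$,
but it does not decide whether $r$ rises or falls along this family. Above all,
the states found numerically in \cite{JL02} are stable. The present ones lie close
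to a subcritical standing pulse, and we expect them to be unstable at small $V$.

In summary, the untruncated field equations of a binary mixture have subcritical
localized traveling waves at heating rates where extended oscillatory convection
of every kind and amplitude is impossible. The waves branch off an explicit
standing pulse at the root of Eq.~(\ref{E}). They are propelled by shear flows that
exist only where the convection amplitude varies in space, which is why they need
no extended counterpart.

\end{document}
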